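\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\proof{{\noindent\bf Proof:\hspace{4pt}}}
\def\endproof{\hfill$\square$\vspace{6pt}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sgn}{\operatorname{sgn}}
\title{{\bf\Large Subharmonic Stability and Instability of Periodic Travelling Wave Solutions for the Regularized Benjamin-Ono Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the periodic travelling waves of the regularized Benjamin-Ono equation, of any amplitude, speed and minimal period $2L$, under perturbations that need not have the period of the wave. First, we prove that all of them are spectrally stable in $L^2(\R)$. Second, we prove nonlinear orbital stability over long times, in the energy space $H^{1/2}_{per}$, for perturbations of size $\delta$ whose period is any multiple of $2L$. The time of stability is always at least of order $\delta^{-1}$. If $L/\pi$ is transcendental and countably many amplitudes are excluded, it exceeds every power of $\delta^{-1}$. Finally, we show that exceptions do occur: there is a curve of waves that are nonlinearly unstable under perturbations of period $14L$, on the time scale $\delta^{-1}$.
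\end{abstract}

\section{Introduction}
The subject of this paper is the regularized Benjamin-Ono (rBO) equation
\begin{equation}\label{rbo}
u_t+u_x+uu_x+\mathcal{H}u_{xt}=0,
\end{equation}
where $u$ is real and $\mathcal{H}$ is the Hilbert transform, with symbol $-i\sgn\xi$. Like the Benjamin-Ono (BO) equation, it describes long internal waves in a deep fluid. Unlike BO, it is not believed to be integrable, see the numerical study \cite{KB}. Its known conserved quantities are
\begin{equation}\label{laws}
E(u)=\frac12\int\Big(u\mathcal{H}u_x-\frac13u^3\Big)dx,\quad F(u)=\frac12\int(u^2+u\mathcal{H}u_x)\,dx,\quad G(u)=\int u\,dx.
\end{equation}
Put $k=\pi/L$. Up to translation, the travelling waves $u=\phi(x-ct)$ of minimal period $2L$ are
\begin{equation}\label{waves}
\phi(x)=c-1-ck\,\frac{1+r^2}{1-r^2}+\frac{2ck(1-r^2)}{1-2r\cos kx+r^2},\qquad 0<r<1,\quad c\neq0.
\end{equation}

Angulo, Scialom and Banquet \cite[Theorem 7.1]{ASB} treated the positive waves whose profile equation has zero constant of integration, which requires $L>\pi$ and $c>L/(L-\pi)$. They proved orbital stability in $H^{1/2}_{per}$ under perturbations of period $2L$. Criteria that allow a nonzero constant and more general dispersion were given later by Hur and Johnson \cite{HJ}, Crist\'ofani, Natali and Pastor \cite{CNP}, and Amaral et al.\ \cite{Amaral}. In these works too, the perturbation has the period of the wave.

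Less is known about localized perturbations and \textit{subharmonic} ones, that is, those of period $2NL$ with $N\geq2$. For regularized equations, the results we know are spectral and concern limiting regimes: waves of small amplitude (H\u{a}r\u{a}gu\c{s} \cite{Har}, Hur and Pandey \cite{HP}), or very long or very short perturbations (Johnson \cite{Joh}, Bronski, Hur and Wester \cite{BHW}). For BO, integrability gives much more. Spector and Miloh \cite{SM} solved the linearized equation, and G\'erard, Kappeler and Topalov \cite{GKT} proved orbital stability of the travelling waves on the torus. Recently Chen, Grant and Pelinovsky \cite{CGP} obtained subharmonic stability in $H^1$ from a higher conservation law. These tools are not available for (\ref{rbo}). The Hessian of the usual Lyapunov functional acquires $2N-2$ new negative directions, and the constraints (\ref{laws}) remove none of them.

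We prove three results. The first is that \textit{every} wave (\ref{waves}) is spectrally stable in $L^2(\R)$, that is, for all Floquet exponents (Theorem \ref{spectral}). To describe the other two, let $u$ be a solution of period $2NL$ and set
\begin{equation}\label{dist}
d(t)=\inf_{y\in\R}\|u(t)-\phi(\cdot+y)\|_{H^{1/2}_{per}([-NL,NL])}.
\end{equation}
Our main result, Theorem \ref{main}, says that for small $\delta$ the bound $d(0)\le\delta$ implies $d(t)\leq C\delta$
\begin{itemize}
\item[(a)] for all $t\in\R$, for every wave, if $N=1$;
\item[(b)] for $|t|\leq(C\delta)^{-1}$, for every wave and every $N$;
\item[(c)] for $|t|\leq\delta^{-q}$, with $q$ arbitrary, for every $N$, if the wave is non-resonant.
\end{itemize}
When $L/\pi$ is transcendental, non-resonance holds for all but countably many $r$. Part (a) contains the rBO stability theorem of \cite{ASB}. It is proved in the classical way and overlaps with \cite{HJ,CNP,Amaral}; the novelty is in (b) and (c).

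The third result, Theorem \ref{unstable}, is that some of the waves studied in \cite{ASB} are nonlinearly \textit{unstable} for $N=7$: perturbations of size $\delta$ reach a fixed size in time $O(\delta^{-1})$. So the time scale in (b) is optimal, the hypothesis in (c) cannot be dropped, and the subharmonic stability theorem for BO does not extend to rBO. We do not know whether non-resonant waves are stable for all time when $N\geq2$.

The main new ingredient is a family of discrete Hardy inequalities for the Poisson kernel. It yields explicit barriers that keep eigenvalues of opposite Krein signature apart at every amplitude; for the role of this signature see \cite{HK,KM}. For the nonlinear problem we replace the missing conservation law by an approximate one that controls the negative directions. The idea of using a Birkhoff normal form in the energy space to control finitely many modes is due to Bernier and Gr\'ebert \cite{BG}, who considered small solutions. The instability comes from a $1:2$ resonance between modes of opposite energy. In finite dimensions this mechanism goes back to Cherry, and we use a function of Chetaev type as in that setting, see \cite{MHO}.

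The plan is the following. Section 2 fixes the notation and Section 3 describes the waves. Section 4 contains the spectral analysis. The approximate conservation laws are built in Section 5 and used in Section 6 to prove stability. Section 7 is devoted to instability.

\section{Notation and preliminaries}
Let $D=-i\partial_x$, so that $|D|=\mathcal{H}\partial_x$. For an integer $N\geq1$ put $\T_N=\R/2\pi N\Z$ and $\Lambda=\frac1N\Z$. The mean of $f$ is $\langle f\rangle$, and
\[(f,g)=\langle f\bar g\rangle,\qquad \widehat f(\xi)=(f,e^{i\xi x}),\qquad T[f]=(Tf,f).\]
We write $X$ for the complex space $H^{1/2}(\T_N)$ and $\|\cdot\|$ for its norm. Recall that $X\subset L^p$ for all $p<\infty$. For $\mu\in\R$, the spaces $L^2_\mu$ and $X_\mu$ consist of the series $\sum_{n\in\Z}v_ne^{i(n+\mu)x}$ with $\sum|v_n|^2<\infty$ and $\sum(1+|n|)|v_n|^2<\infty$, respectively. Thus $X$ is the orthogonal sum of the $X_\mu$ with $\mu\in\Lambda\cap[0,1)$. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on the wave and on $N$.

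By a \textit{solution} of (\ref{rbo}) we mean a real distributional solution in $C(\R;H^{1/2}_{per})$ that conserves (\ref{laws}). Every datum in $H^{3/2}_{per}$ generates one \cite[Section 3]{ASB}, and this is the only existence result we use. For rougher data see \cite{HM} and the account in \cite{Bar}.

For $|r|<1$ let
\[P=P_r=\sum_{n\in\Z}r^{|n|}e^{inx}=\frac{1-r^2}{1-2r\cos x+r^2},\qquad \sigma=\frac{1+r^2}{1-r^2}.\]
Since $\sum_lr^{|n-l|+|l|}=(|n|+\sigma)r^{|n|}$, we have
\begin{equation}\label{profile}
|D|P+\sigma P-P^2=0.
\end{equation}
Besides standard perturbation theory for isolated eigenvalues \cite{Kato}, we use two known results. The first serves only to show that the list (\ref{waves}) is complete.

\begin{theo}[Amick and Toland \cite{AT}]\label{AT}
Let $\varphi$ be a smooth real function of minimal period $2\pi$ such that $|D|\varphi+\alpha\varphi-\varphi^2$ is constant for some $\alpha\in\R$. Then $\varphi-P_r(\cdot+y)$ is constant for some $r\in(0,1)$ and $y\in\R$.
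\end{theo}

\begin{lemm}[Rellich, see \cite{AKLM}]\label{rellich}
If the coefficients of a monic polynomial are analytic functions of one real parameter and its roots are always real, then the roots can be labelled locally as analytic functions of the parameter.
\end{lemm}

\section{Periodic travelling wave solutions}
A smooth profile of minimal period $2L$ satisfies $c(1+|D|)\phi-\frac12(1+\phi)^2=\text{const}$. Here $c\neq0$, because $\phi$ is not constant. If we write $\phi(x)=2ck\varphi(kx)$, Theorem \ref{AT} applies with $\alpha=(c-1)/(ck)$, and (\ref{profile}) forces the additive constant to be $(\alpha-\sigma)/2$. This gives (\ref{waves}). Conversely, (\ref{profile}) shows that each function (\ref{waves}) is a travelling wave. The waves of \cite{ASB} are those with
\begin{equation}\label{asb}
k\sigma<1,\qquad c=(1-k\sigma)^{-1}.
\end{equation}

Fix a wave and substitute
\[u(x,t)=c-1-ck\sigma+2ck\,U\big(k(x-ct),\,ckt\big).\]
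Calling the new variables $x$ and $t$ again, we find that (\ref{rbo}) becomes
\begin{equation}\label{eqU}
U_t=J(|D|U+\sigma U-U^2),\qquad J=\partial_xM^{-1},\qquad M=|D|+\frac1k.
\end{equation}
The wave is now the equilibrium $P$, the period $2NL$ is now $2\pi N$, and $c$ has disappeared. Distances and times change only by bounded factors, so we work with (\ref{eqU}) from now on.

For $U=P+v$ we have $v_t=J(\cL v-v^2)$, where
\[\cL=|D|+\sigma-2P=M+V,\qquad V=\beta-2P,\qquad \beta=\sigma-\frac1k.\]
Conservation of (\ref{laws}) is equivalent to conservation of $\langle v\rangle$ and of
\begin{equation}\label{KF}
\cK=K_2+K_3=\tfrac12\langle v\cL v\rangle-\tfrac13\langle v^3\rangle,\qquad
\cF=F_1+F_2=\langle vMP\rangle+\tfrac12\langle vMv\rangle.
\end{equation}
All three quantities are invariant under translations of $U$. Finally, we write $J=im(D)$ and $J\cL=iA$, so that
\begin{equation}\label{defA}
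m(\xi)=\frac{k\xi}{1+k|\xi|},\qquad A=m(D)\cL=D+m(D)V.
\end{equation}
For $r=0$ the operator $A$ is the Fourier multiplier with symbol $\Omega(\xi)=m(\xi)(|\xi|-1)$.

\section{Spectral Analysis}
Spectral stability means that the spectrum of $A$ is real. By (\ref{defA}), on each $L^2_\mu$ the operator $A$ has compact resolvent and smooth eigenfunctions, and it is symmetric for the form $(\cL\cdot,\cdot)$. For $\mu\notin\Z$ let $B=m(D)^{-1}$, the bounded invertible multiplier on $L^2_\mu$ with symbol $\sgn\xi+1/(k\xi)$. Then $Av=\omega v$ is the same as $(\cL-\omega B)v=0$.

Put $\gamma=r^2/(1-r^2)=(\sigma-1)/2$ and $p_\nu=\sum_{l\geq0}(l+\nu)r^{2l}=(1+\gamma)(\gamma+\nu)$. Summing separately over $l\leq n$ and $l>n$ gives
\begin{equation}\label{sum}
2\sum_{l\geq0}r^{|n-l|}(l+\nu)r^l=\big[n(n+2\nu+\sigma)+2p_\nu\big]r^n,\qquad n\geq0.
\end{equation}

\begin{lemm}\label{hardy}
Let $0\leq r<1$, $\nu>-1$ and $\Theta_{nl}=r^{|n-l|}-r^{n+l}$. If $\sum n|v_n|^2<\infty$, then
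\[2\sum_{n,l\geq1}\Theta_{nl}v_n\bar v_l\leq\sum_{n\geq1}h_n(\nu)|v_n|^2,\qquad h_n(\nu)=n+\nu+\sigma-\frac{\nu(\nu+\sigma)}{n+\nu}.\]
For $r>0$, equality holds only if $v_n$ is a multiple of $g_n=(n+\nu)r^n$.
\end{lemm}
\proof
Let $r>0$, so that $\Theta_{nl}>0$ and $g_n>0$ for $n,l\geq1$. Since $\Theta_{n0}=0$, (\ref{sum}) gives $2\sum_{l\geq1}\Theta_{nl}g_l=n(n+2\nu+\sigma)r^n=h_n(\nu)g_n$. As in Schur's test, the right side of the inequality minus the left side therefore equals
\[\sum_{n,l\geq1}\Theta_{nl}\,g_ng_l\left|\frac{v_n}{g_n}-\frac{v_l}{g_l}\right|^2.\]
The case $r=0$ follows by continuity.
\endproof

The next lemma provides the barriers mentioned in the introduction. Set
\[s=\frac{k\sigma}{1+k\sigma}\in(0,1).\]

\begin{lemm}\label{barrier}
Let $0\leq r<1$, $0<|\mu|<1$, and let $v=\sum v_ne^{i(n+\mu)x}\in X_\mu$ satisfy $\sum r^{|n|}v_n=0$. Then
\[(\cL-s\mu B)[v]\geq(1-s)\mu^2\sum_{n\in\Z}\frac{|v_n|^2}{|n+\mu|}.\]
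\end{lemm}
\proof
By the constraint, the kernel $r^{|n-l|}$ of the form $(Pv,v)$ can be replaced by $r^{|n-l|}-r^{|n|+|l|}$. This is zero if $nl\leq0$ and $\Theta_{|n||l|}$ otherwise. Put $\xi=n+\mu$ and $\nu=\mu\sgn n$, so that $|\xi|=|n|+\nu$ for $n\neq0$. On each half-line we apply Lemma \ref{hardy} with the parameters $0$ and $\nu$ and take a convex combination:
\[2(Pv,v)\leq\sum_{n\neq0}\big[s\,h_{|n|}(0)+(1-s)h_{|n|}(\nu)\big]|v_n|^2.\]
Since $s/k=(1-s)\sigma$, the symbol of $|D|+\sigma-s\mu B$ at $\xi$ is, for $n\neq0$,
\[|\xi|+\sigma-s\nu-(1-s)\frac{\sigma\nu}{|\xi|}=s\,h_{|n|}(0)+(1-s)h_{|n|}(\nu)+(1-s)\frac{\mu^2}{|\xi|}.\]
For $n=0$ it is $s\sigma+(1-s)|\mu|$. Subtracting gives the result.
\endproof

\begin{lemm}\label{index}
Let $0\leq r<1$ and $0<\mu<1$. On $L^2_\mu$, the operator $\cL$ has exactly two negative eigenvalues, counted with multiplicity, and none of the numbers $s(\mu-1)$, $0$, $s\mu$ is an eigenvalue of $A$.
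\end{lemm}
\proof
Put $\mu_+=\mu$, $\mu_-=1-\mu$, $p_\pm=p_{\mu_\pm}$ and
\[f_\pm=\sum_{n\geq0}r^ne^{\pm i(n+\mu_\pm)x},\qquad g_\pm=|D|f_\pm.\]
Then $(f_\pm,g_\pm)=p_\pm>0$ and $(f_\pm,g_\mp)=0$. From (\ref{sum}),
\[\cL g_\pm=-\alpha f_\pm-2rp_\pm f_\mp,\qquad \alpha=2\gamma(1+\gamma)+\mu_+\mu_-.\]
Using $r^2(1+\gamma)=\gamma$ we find $\alpha^2-4r^2p_+p_-=(\mu_+\mu_-)^2>0$. Hence $\cL$ is negative definite on the plane spanned by $g_+$ and $g_-$, and the $\cL$-orthogonal complement of this plane is $\{f_+,f_-\}^\perp$.

Let $v$ lie in this complement, and let $v_n^\pm$ be its coefficient at the frequency $\pm(n+\mu_\pm)$, $n\geq0$. Then $(Pv,v)=\sum_\pm\sum_{n,l\ge1}\Theta_{nl}v^\pm_n\overline{v_l^\pm}$, and Lemma \ref{hardy} with $\nu=0$ gives $\cL[v]\geq\min(\mu_+,\mu_-)\,(v,v)$. So $\cL$ has two negative eigenvalues and no kernel, and $0$ is not an eigenvalue of $A$.

Next, $(\cL-s\mu B)[g_+]<0$, because $B[g_+]>0$. If $\cL-s\mu B$ had a kernel, its form would be nonpositive on a plane. This is impossible, since by Lemma \ref{barrier} it is positive definite on a hyperplane. The same argument, with $\mu-1$ and $g_-$ in place of $\mu$ and $g_+$, excludes $s(\mu-1)$.
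\endproof

\begin{prop}\label{fibre}
Let $0\leq r<1$ and $0<\mu<1$. The spectrum of $A$ on $L^2_\mu$ is real. Each of the intervals $(s(\mu-1),0)$ and $(0,s\mu)$ contains exactly one eigenvalue. It is algebraically simple, and its eigenfunction $e$ satisfies $\cL[e]<0$. The form $\cL$ is positive definite on the $\cL$-orthogonal complement $X_\mu^+$ of these two eigenfunctions.
\end{prop}
\proof
Call $r$ good if each interval contains exactly one eigenvalue, which is algebraically simple with $\cL[e]<0$. For good $r$ the other assertions follow. Indeed, the two eigenfunctions are $\cL$-orthogonal, so $\cL>0$ on $X^+_\mu$ by Lemma \ref{index}. An eigenfunction with a nonreal eigenvalue would lie in $X_\mu^+$ and be $\cL$-orthogonal to itself, so there is none.

The value $r=0$ is good. In that case $s=m(1)$, and since $m$ is odd and increasing,
\[\Omega(\mu-1-n)<s(\mu-1)<\Omega(\mu)<0<\Omega(\mu-1)<s\mu<\Omega(\mu+n),\qquad n\geq1,\]
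while $\cL[e^{i\xi x}]=|\xi|-1$.

Now let $r_*\in[0,1)$ be in the closure of the set of good values. The spectrum at $r_*$ is real, because a nonreal eigenvalue would persist under perturbation. By Lemma \ref{index}, the two circles having our intervals as diameters lie in the resolvent set at $r_*$, and hence for all $r$ in an interval around $r_*$. The corresponding Riesz projections are continuous in $r$. This interval contains a good value, so they have rank one throughout.

Since $A^*=BAB^{-1}$, the spectrum is symmetric about the real axis. So the simple eigenvalue $\omega$ inside either circle is real, and $Be$ is an eigenfunction of $A^*$ for $\omega$. Algebraic simplicity gives $(e,Be)\neq0$, hence $\cL[e]=\omega B[e]\neq0$. By continuity $\cL[e]<0$. Thus all $r$ near $r_*$ are good, and by connectedness so are all $r\in[0,1)$.
\endproof

We turn to $\mu=0$, with $0<r<1$. From (\ref{profile}) and its derivatives in $x$ and $r$,
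\[\cL1=\sigma-2P,\qquad \cL P=-|D|P-\sigma P,\qquad \cL P'=0,\qquad \cL|D|P=-(\sigma^2-1)P.\]
Therefore the even functions
\[\psi_0=1-\frac{2}{\sigma^2-1}|D|P,\qquad \psi=1-P+\frac{\sigma-2-1/k}{\sigma^2-1}|D|P\]
satisfy $\langle\psi_0\rangle=1$, $\langle\psi\rangle=0$ and
\begin{equation}\label{jordan}
\cL\psi_0=\sigma,\qquad \cL\psi=\sigma+MP,\qquad J\cL\psi_0=J\cL P'=0,\qquad J\cL\psi=P'.
\end{equation}
Let $\zeta$ be the smooth real odd function with $J\zeta=\psi$. The sums $\sum|n|^jr^{2|n|}$ for $j=0,1,2$ equal $\sigma$, $(\sigma^2-1)/2$ and $\sigma(\sigma^2-1)/2$. They give
\begin{equation}\label{slope}
(P',\zeta)=-(\psi,MP)=-\cL[\psi]=\frac12\Big(1+\frac1k\Big)\Big(2\sigma-1+\frac1k\Big)>0.
\end{equation}

\begin{lemm}\label{coper}
Let $X^0=\operatorname{span}\{\psi_0,\psi,P'\}$ and
\[X_0^+=\{v\in X_0:\ \langle v\rangle=(v,MP)=(v,\zeta)=0\}.\]
Then $X_0=X^0\oplus X_0^+$. The two summands are $\cL$-orthogonal and invariant under $e^{tJ\cL}$, and $\cL$ is positive definite on $X_0^+$.
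\end{lemm}
\proof
By parity and (\ref{slope}), the matrix of the three functionals on $\psi_0,\psi,P'$ is triangular and invertible. This gives the direct sum. Orthogonality and the invariance of $X^0$ follow from (\ref{jordan}). Along the linear flow the first two functionals are constant, and the third has derivative $-\sigma\langle v\rangle-(v,MP)$. So $X_0^+$ is invariant.

If $w\in X_0$ and $(w,P)=0$, we split $(Pw,w)$ as in Lemma \ref{barrier} and use Lemma \ref{hardy} with $\nu=0$. We get $\cL[w]\geq0$, with equality only if $w\in\operatorname{span}\{P',|D|P\}$. Since $(w,P)=0$, equality forces $w\in\mathbb{C}P'$. In particular $(\psi,P)\neq0$, by (\ref{slope}). Now let $v\in X_0^+$ have $\cL[v]\leq0$, and choose $\lambda$ with $(v+\lambda\psi,P)=0$. Then $0\leq\cL[v]+|\lambda|^2\cL[\psi]$, so $\lambda=0$ and $v\in\mathbb{C}P'$. As $(v,\zeta)=0$, we conclude that $v=0$.
\endproof

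\begin{theo}\label{spectral}
For every wave (\ref{waves}), the spectrum of the linearized operator $J\cL$ lies on the imaginary axis, both in $L^2(\R)$ and in $L^2(\T_N)$ for every $N$.
\end{theo}
\proof
By Proposition \ref{fibre} and Lemma \ref{coper}, $A$ has real spectrum on every $L^2_\mu$. This settles the case of $\T_N$. On $L^2(\R)$, the Bloch transform writes $A$ as the direct integral over $\mu\in[0,1]$ of the operators $A_\mu=D+\mu+m(D+\mu)V$ on $L^2(\T_1)$. The bounded operator $A_\mu-D$ is norm continuous in $\mu$. So for $\omega\notin\R$ the resolvents $(A_\mu-\omega)^{-1}$ are bounded uniformly in $\mu$, and $A-\omega$ is invertible.
\endproof

From now on $N$ is fixed. For $\mu\in\Lambda\cap(0,1)$, let $\omega_\mu$ be the eigenvalue in $(s(\mu-1),0)$ and $e_\mu\in X_\mu$ its eigenfunction. We normalize it by $B[e_\mu]=\cL[e_\mu]/\omega_\mu=1$. Since $J\cL$ is real, the other eigenfunction in Proposition \ref{fibre} is $\bar e_{1-\mu}$. We obtain an $\cL$-orthogonal splitting
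\begin{equation}\label{split}
X=X^0\oplus X^-\oplus X^+,\qquad X^-=\operatorname{span}\{e_\mu,\bar e_\mu\},\qquad X^+=\bigoplus_{\mu\in\Lambda\cap[0,1)}X_\mu^+.
\end{equation}
It is invariant under the group $S(t)=e^{tJ\cL}$, which preserves the form $\cL$. On $X^+$ this form is positive definite and is a compact perturbation of the coercive form $M$, so
\begin{equation}\label{coercive}
\cL[v]\sim\|v\|^2,\qquad v\in X^+.
\end{equation}
Thus $S(t)$ is unitary on $(X^+,\cL)$, this space has an orthogonal basis of eigenfunctions of $A$, and
\begin{equation}\label{growth}
\|S(t)v\|\lesssim(1+|t|)\|v\|,\qquad v\in X.
\end{equation}
Let $\mathcal{B}$ consist of this basis together with the $e_\mu$, the $\bar e_\mu$ and $\psi_0,\psi,P'$. For $f\in\mathcal{B}$ let $\omega(f)$ be the corresponding eigenvalue of $A$, which is $0$ on $X^0$. Let $\Sigma$ be the set of eigenvalues of $A$ on $X^+$.

\begin{lemm}\label{asym}
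The eigenvalues $\omega$ of $A$ on $\T_N$ satisfy $\operatorname{dist}(\omega\mp\beta,\Lambda)=O(1/|\omega|)$ as $\omega\to\pm\infty$, locally uniformly in $r\in(-1,1)$.
\end{lemm}
\proof
Let $Av=\omega v$ with $(v,v)=1$ and $\omega$ large and positive. By (\ref{defA}), $(D-\omega)v$ is bounded in $L^2$, and hence so is $(D-\omega)(Vv)$. The part of $Vv$ with frequencies $\xi\leq\omega/2$ is therefore $O(1/\omega)$ in $L^2$. For $\xi>\omega/2$ we have $1-m(\xi)=O(1/\omega)$. Consequently
\[(D+V-\omega)v=(1-m(D))Vv=O(1/\omega)\quad\text{in }L^2.\]
The operator $D+V$ is self-adjoint with spectrum $\Lambda+\langle V\rangle=\Lambda+\beta$, which proves the claim. Negative $\omega$ are handled by complex conjugation.
\endproof

\begin{defi}
Let $\mathbb{G}$ be the additive group generated by $1/N$, $\beta$ and $\Sigma$. The wave is $N$-non-resonant if $\sum_\mu\ell_\mu\omega_\mu\notin\mathbb{G}$ for all integers $\ell_\mu$, $\mu\in\Lambda\cap(0,1)$, with $\sum_\mu\ell_\mu\neq0$.
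\end{defi}

\begin{prop}\label{generic}
Let $k=\pi/L$ be transcendental. Then, for all but countably many $r\in(0,1)$, the wave is $N$-non-resonant for every $N$.
\end{prop}
\proof
Fix $N$ and $\mu\in\Lambda\cap[0,1)$. On $L^2_\mu$ the bounded operator $A-D$ is analytic in $r\in(-1,1)$. The spectrum of $A$ is real for all these $r$, since $P_{-r}=P_r(\cdot+\pi)$. Reducing to finite dimensions by a Riesz projection and using Lemma \ref{rellich}, we see that near any point $(r,\omega)$ the eigenvalues form finitely many analytic graphs.

Each such branch extends analytically to $(-1,1)$. Indeed, suppose that $r$ tends to an endpoint $r_1\in(-1,1)$ of its domain. By Lemma \ref{asym}, $|\omega(r)|-\beta(r)$ cannot cross the large points of $\Lambda+\frac1{2N}$, so the branch stays bounded. It has a limit, because the spectrum at $r_1$ is discrete. It then coincides with one of the analytic graphs through the limit point, and so continues past $r_1$. There are countably many branches, since each is determined by its germ at $0$.

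By Proposition \ref{fibre}, $\omega_\mu(r)$ is a branch with $\omega_\mu(0)=\Omega(\mu)$. For $\mu\neq0$ and $r\geq0$, no branch crosses $s(\mu-1)$ or $s\mu$. Hence, for any $\mu\in\Lambda\cap[0,1)$, a branch through an eigenvalue on $X_\mu^+$ takes at $r=0$ either the value $0$ or a value $\Omega(\xi)$ with $\xi\in\Lambda$, $|\xi|>1$. It follows that every resonant $r$ is a zero of one of countably many analytic functions, whose values at $r=0$ have the form
\[\sum_\mu\ell_\mu\frac{k\mu(\mu-1)}{1+k\mu}+\sum_{\xi\in\Lambda,\ \xi>1}n_\xi\frac{k\xi(\xi-1)}{1+k\xi}+n'\Big(1-\frac1k\Big)+\frac{n''}{N}.\]
Here the sums are finite, the coefficients are integers, and some $\ell_\mu$ is nonzero. This is a rational function of $k$ with rational coefficients and a pole at $-1/\mu$, so it does not vanish at a transcendental $k$. Each of our analytic functions therefore has only countably many zeros.
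\endproof

\section{Approximate conservation laws}
For $n\geq1$, let $\cP_n$ be the space of symmetric $n$-linear forms
\[R(v_1,\dots,v_n)=\sum_{\xi\in\Lambda^n}R_\xi\,\widehat v_1(\xi_1)\cdots\widehat v_n(\xi_n)\]
such that $|R|_p=\sup_\xi(1+|\xi_1+\dots+\xi_n|)^p|R_\xi|$ is finite for every $p$. We identify $R$ with the polynomial $R(v)=R(v,\dots,v)$ on real functions, and we let $\cP_0$ be the constants. Put $\widetilde v=\sum|\widehat v(\xi)|e^{i\xi x}$. For each fixed value of $\xi_1+\dots+\xi_n$, the sum of $\prod|\widehat v_j(\xi_j)|$ is at most $\langle|\widetilde v_1\cdots\widetilde v_n|\rangle$. By the H\"older and Sobolev inequalities, the series converges absolutely and
\begin{equation}\label{multi}
|R(v_1,\dots,v_n)|\leq C_n|R|_2\,\|v_1\|_{L^2}\|v_2\|\cdots\|v_n\|.
\end{equation}

Gradients are taken for the pairing $\langle fg\rangle$, and the Poisson bracket is
\[\{R,Q\}=\langle\nabla R\;J\nabla Q\rangle=\sum_{\eta\in\Lambda}im(\eta)\frac{\partial R}{\partial\widehat v(\eta)}\frac{\partial Q}{\partial\widehat v(-\eta)}.\]
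The symbol $m$ is bounded, and $\sum_\eta(1+|\xi+\eta|)^{-p}(1+|\xi'-\eta|)^{-p}\leq C_p(1+|\xi+\xi'|)^{-p}$ for $p\geq2$. Hence $\{\cP_n,\cP_l\}\subset\cP_{n+l-2}$. The form $F_2$ is not in $\cP_2$. However, $\{R,F_2\}$ has coefficients $i(\xi_1+\dots+\xi_n)R_\xi$, so it lies in $\cP_n$ when $R$ does.

Since $J$ is constant and skew, the Jacobi identity holds. So the formal series $\lambda F_2+\sum_{n\geq0}R_n$, with $\lambda\in\mathbb{C}$ and $R_n\in\cP_n$, form a Lie algebra. It contains $\cF$ and $\cK$, because $K_2-F_2=\frac12\langle Vv^2\rangle\in\cP_2$. Translation invariance gives $\{\cK,\cF\}=0$.

We solve the homological equation by a weighted time average, a device familiar from quasi-adiabatic continuation \cite{HW}. It requires no estimates on individual eigenfunctions and is not affected by the Jordan block in (\ref{jordan}).

\begin{lemm}\label{homol}
Let $R\in\cP_n$, $\omega\in\R$ and $\epsilon>0$. Suppose that $R(f_1,\dots,f_n)=0$ whenever $f_j\in\mathcal{B}$ and $|\sum\omega(f_j)-\omega|<\epsilon$. Then
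\begin{itemize}
\item[(a)] there is $\chi\in\cP_n$ with $\{\chi,K_2\}-i\omega\chi=R$;
\item[(b)] if $\{R,K_2\}=i\omega R$, then $R=0$.
\end{itemize}
\end{lemm}
\proof
The group $e^{iyD}S(t)e^{-iyD}$ has generator $\partial_x+JV(\cdot+y)$. By Duhamel's formula and (\ref{growth}), it is a smooth function of $y$ in the operator norm of $X$, and each derivative grows at most polynomially in $t$. Differentiating $p+1$ times at $y=0$, we get
\[|(S(t)e^{i\eta x},e^{i\xi x})|\leq C_p(1+|t|)^{C_p}(1+|\xi-\eta|)^{-p}\qquad\text{for every }p.\]
Composition with an operator whose matrix decays in this way preserves $\cP_n$. Thus $R_t=e^{-i\omega t}R\circ S(t)$ belongs to $\cP_n$, and each $|R_t|_p$ grows at most polynomially. Also, coefficient by coefficient,
\[\partial_tR_t=\{R_t,K_2\}-i\omega R_t=e^{-i\omega t}\big(\{R,K_2\}-i\omega R\big)\circ S(t).\]

Choose a Schwartz function $\varphi$ with $\int\varphi=1$ whose Fourier transform is supported in $(-\epsilon,\epsilon)$. For $f_j\in\mathcal{B}$, the function $R_t(f_1,\dots,f_n)$ is zero or is a polynomial in $t$ times $e^{i\lambda t}$ with $|\lambda|\geq\epsilon$. Since $\mathcal{B}$ spans a dense subspace of $X$, it follows that $\int\varphi(t)R_t\,dt=0$. In case (b) we have $R_t=R$, so $R=0$. For (a), take
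\[\chi=-\int_\R\varphi(t)\int_0^tR_\tau\,d\tau\,dt.\]
Then $\chi\in\cP_n$ and $\{\chi,K_2\}-i\omega\chi=-\int\varphi(t)(R_t-R)\,dt=R$.
\endproof

For $\mu\in\Lambda\cap(0,1)$ let $z_\mu(v)=(v,Be_\mu)=\omega_\mu^{-1}(v,\cL e_\mu)$. This functional equals $1$ on $e_\mu$ and vanishes on the rest of $\mathcal{B}$. For real $v$, the component of $v$ in $X^-$ is $2\operatorname{Re}\sum z_\mu e_\mu$. Define
\[I_2=\sum_\mu|z_\mu|^2\in\cP_2.\]
Then $J\nabla I_2=2\operatorname{Re}\sum iz_\mu e_\mu$. So the Hamiltonian flow $T_\vartheta$ of $I_2$ multiplies $e_\mu$ by $e^{i\vartheta}$ and $\bar e_\mu$ by $e^{-i\vartheta}$, and fixes $X^0\oplus X^+$. In particular
\begin{equation}\label{I2}
\{I_2,K_2\}=\{I_2,F_1\}=0.
\end{equation}

\begin{prop}\label{integral}
If the wave is $N$-non-resonant, there are real $I_n\in\cP_n$, $n\geq3$, such that the formal series $\mathcal{I}=I_2+I_3+\cdots$ satisfies $\{\mathcal{I},\cK\}=\{\mathcal{I},\cF\}=0$.
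\end{prop}
\proof
For $R\in\cP_n$ let $R^\natural=\frac1{2\pi}\int_0^{2\pi}R\circ T_\vartheta\,d\vartheta$. As $T_\vartheta$ differs from the identity by an operator with a smooth kernel, $R^\natural\in\cP_n$. Moreover $\{R^\natural,I_2\}=0$ and $\{R,I_2\}^\natural=0$.

We claim that Lemma \ref{homol} applies, with $\omega=0$, whenever $R^\natural=0$. In that case $R(f_1,\dots,f_n)\neq0$ requires that the number of $f_j$ of type $e_\mu$ differ from the number of type $\bar e_\mu$. So
\[\sum_j\omega(f_j)=\sum_\mu\ell_\mu\omega_\mu+\lambda,\qquad \sum_\mu\ell_\mu\neq0,\qquad\sum_\mu|\ell_\mu|\leq n,\]
where $\lambda$ is a sum of $n$ elements of $\Sigma\cup\{0,\pm\beta\}$. By Lemma \ref{asym}, the image of this last set in $\R/\Lambda$ is compact. The possible $\lambda$ thus lie in a compact subset of $\R/\Lambda$ contained in $\mathbb{G}/\Lambda$. By non-resonance, this subset contains none of the finitely many points $-\sum\ell_\mu\omega_\mu$. Hence $|\sum\omega(f_j)|$ has a positive lower bound, as claimed.

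For $\chi\in\cP_n$ with $n\geq3$, the map $\exp\{\chi,\cdot\}$ is an automorphism of the Lie algebra of formal series. Applied to $K_2+R_3+R_4+\cdots$, it leaves the terms of degree less than $n$ unchanged and replaces $R_n$ by $R_n+\{\chi,K_2\}$. By Lemma \ref{homol}(a) we can make this equal to $R_n^\natural$. Starting from $\cK$ and doing so for $n=3,4,\dots$, we obtain an automorphism $\Phi$, defined degree by degree, with $\{\Phi\cK,I_2\}=0$.

Now let $Q=\{\Phi\cF,I_2\}$. Its terms $Q_n$, $n\geq1$, lie in $\cP_n$ and satisfy $Q_n^\natural=0$; for $n=2$ this uses $F_2-K_2\in\cP_2$ and (\ref{I2}). Both $\Phi\cF$ and $I_2$ commute with $\Phi\cK$, so the Jacobi identity gives $\{Q,\Phi\cK\}=0$. If $Q\neq0$, its lowest nonzero term would commute with $K_2$, contrary to Lemma \ref{homol}(b). Thus $Q=0$, and we may take for $\mathcal{I}$ the real part of $\Phi^{-1}I_2$.
\endproof

\section{Stability of travelling wave solutions}
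Let $U$ be a solution of (\ref{eqU}) on $\T_N$. In these variables we write $d(t)=\inf_y\|U(t)-P(\cdot+y)\|$. We begin with the modulation estimates.

\begin{lemm}\label{modul}
There is $\epsilon_0>0$ with the following property. If $d(0)\leq\delta$ and $\delta$ is small, there is a $C^1$ function $\theta(t)$ such that $v(t)=U(\cdot+\theta(t),t)-P$ satisfies $(v,\zeta)=0$ and $\|v(t)\|\sim d(t)$. It is defined for as long as $\|v\|\leq\epsilon_0$, and during that time:
\begin{itemize}
\item[(a)] $|\dot\theta|+\|v^0\|\lesssim|\langle v(0)\rangle|+|\cF(v(0))|+\|v\|^2\lesssim\delta+\|v\|^2$, where $v^0$ is the component of $v$ in $X^0$;
\item[(b)] $\frac{d}{dt}R(v)=\{R,\cK\}(v)+\dot\theta\,\{R,\cF\}(v)$ for every $R\in\cP_n$;
\item[(c)] $\|v\|^2\lesssim\delta^2+I_2(v)$.
\end{itemize}
\end{lemm}
\proof
The function $(\theta,t)\mapsto(U(\cdot+\theta,t)-P,\zeta)$ is $C^1$. Its $\theta$-derivative is $(P',\zeta)-(v,\zeta')$, which by (\ref{slope}) has a positive lower bound for small $v$. So we can make it vanish at $t=0$ by changing the optimal translation by $O(\delta)$, and then continue by the implicit function theorem.

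Clearly $d\leq\|v\|$. Conversely, choose $|y|\leq\pi$ with $d=\|P+v-P(\cdot+y)\|$. Then $|y|\lesssim\epsilon_0$. Hence $|y|\lesssim|(P(\cdot+y)-P,\zeta)|\lesssim d$, and so $\|v\|\lesssim d$.

The equation for $v$ is
\begin{equation}\label{eqv}
v_t=J(\cL v-v^2)+\dot\theta(P'+v_x)=J\nabla\cK+\dot\theta J\nabla\cF.
\end{equation}
Pairing it with $\zeta$ gives
\[\dot\theta\,\big[(P',\zeta)-(v,\zeta')\big]=\sigma\langle v\rangle+(v,MP)-(v^2,\psi).\]
Also $\|v^0\|\lesssim|\langle v\rangle|+|(v,MP)|$ by Lemma \ref{coper}. Since $\langle v\rangle$ and $\cF(v)=(v,MP)+O(\|v\|^2)$ are conserved, (a) follows.

For (b), write (\ref{eqv}) as $v_t=(1+\dot\theta)v_x+f$, where $f=J(Vv-v^2)+\dot\theta P'$ is continuous in $t$ with values in $L^2$. Differentiating the series $R(v)$ term by term gives $(1+\dot\theta)\{R,F_2\}(v)+nR(f,v,\dots,v)$, which is the stated expression. This is justified because, by (\ref{multi}), the sums of the absolute values of the terms are locally bounded in $t$.

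Finally, split $v=v^0+v^-+v^+$ as in (\ref{split}). Conservation of $\cK$ gives $\cL[v]\lesssim\delta^2+\|v\|^3$. By (\ref{coercive}) and (a),
\[\|v^+\|^2\lesssim\cL[v]-\cL[v^0]-\cL[v^-]\lesssim\delta^2+\|v\|^3+I_2(v).\]
The same bound holds for $\|v^0\|^2+\|v^-\|^2$. This proves (c) if $\epsilon_0$ is small.
\endproof

We can now prove our main theorem.

\begin{theo}\label{main}
Let $\phi$ be any smooth travelling wave of (\ref{rbo}) with minimal period $2L$, and let $N\geq1$. There are $C,\delta_0>0$ such that the following holds for $0<\delta\leq\delta_0$ and every solution $u$ of period $2NL$ whose distance (\ref{dist}) to the orbit of $\phi$ satisfies $d(0)\leq\delta$.
\begin{itemize}
\item[(a)] If $N=1$, then $d(t)\leq C\delta$ for all $t\in\R$.
\item[(b)] For any $N$, $d(t)\leq C\delta$ for $|t|\leq(C\delta)^{-1}$.
\item[(c)] If $\phi$ is $N$-non-resonant, then for every integer $q\geq1$ there is $\delta_q>0$, independent of $u$, such that $\delta\leq\delta_q$ implies
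\[d(t)\leq C\delta\qquad\text{for }|t|\leq\delta^{-q}.\]
\end{itemize}
If $L/\pi$ is transcendental, then for all $r$ outside a countable subset of $(0,1)$, part (c) applies to the wave (\ref{waves}) for every $c\neq0$ and every $N$.
\end{theo}
\proof
If $N=1$, then $I_2=0$. By Lemma \ref{modul}(c), $\|v\|\lesssim\delta$, so $\|v\|$ never reaches $\epsilon_0$. This is (a).

For (b) take $n=2$, and for (c) take $n=q+2$. Put $I^{(n)}=I_2+\dots+I_n$. By (\ref{I2}) in the first case and Proposition \ref{integral} in the second,
\[\{I^{(n)},\cK\}=\{I_n,K_3\}\in\cP_{n+1},\qquad\{I^{(n)},\cF\}=\{I_n,F_2\}\in\cP_n.\]
Suppose that $\|v\|\leq C_1\delta$ between the times $0$ and $t$. By (\ref{multi}) and Lemma \ref{modul}(a),(b), we have $\frac{d}{dt}I^{(n)}(v)=O(\delta^{n+1})$ and $I^{(n)}(v)-I_2(v)=O(\delta^3)$ on that interval. Lemma \ref{modul}(c) then gives
\[\|v(t)\|^2\leq C_0\delta^2+C_2(\delta^3+|t|\delta^{n+1}).\]
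Here $C_2$ depends on $n$ and $C_1$, but $C_0$ does not, and we may assume $\|v(0)\|^2\le C_0\delta^2$. Choose $C_1^2=4C_0$. By continuity, the bound $\|v\|\leq C_1\delta$ persists as long as $C_2(\delta+|t|\delta^{n-1})\leq C_0$. Returning to the original variables, we obtain (b) and (c). The last assertion is Proposition \ref{generic}.
\endproof

\begin{remark}
In the family (\ref{asb}) the speed determines $r$. So if $L>\pi$ and $L/\pi$ is transcendental, part (c) holds for every $N$ and all but countably many speeds $c>L/(L-\pi)$.
\end{remark}

\section{Instability results}
In this section $N=7$ and $(k,r)$ is close to $(\frac12,0)$. We put
\[a=\tfrac27,\qquad b=\tfrac{10}7,\qquad\Lambda^*=\Lambda\setminus\{0,\pm1\},\qquad\mathcal{S}=\{\tfrac17,\tfrac27,\dots,\tfrac67,b\}.\]
We first determine the three-wave resonances at $(k,r)=(\frac12,0)$.

\begin{lemm}\label{triads}
Let $k=\frac12$. There is $\epsilon>0$ such that $|\Omega(\xi_1)+\Omega(\xi_2)+\Omega(\xi_3)|\geq\epsilon$ whenever $\xi_j\in\Lambda^*$, $|\xi_1|\in\mathcal{S}$ and $\xi_1+\xi_2+\xi_3\in\Z$, unless $(\xi_1,\xi_2,\xi_3)$ is a permutation of $\pm(a,a,b)$.
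\end{lemm}
\proof
The function $\Omega$ is odd, and for $\xi\geq0$
\[\Omega(\xi)=\frac{\xi(\xi-1)}{\xi+2}=\xi-3+\frac6{\xi+2}.\]
If one of $|\xi_2|,|\xi_3|$ tends to infinity and the other stays bounded, the modulus of the sum tends to infinity. If both tend to infinity, the sum is $\pm6/(|\xi_1|+2)+o(1)$ modulo $\Z$, and $6/(|\xi_1|+2)$ is not an integer. So it suffices to find the triples for which the sum is exactly zero.

On $[0,\infty)$ the function $\Omega$ is strictly convex, with $\Omega(0)=\Omega(1)=0$. Hence $\Omega(x+y)>\Omega(x)+\Omega(y)$ and $\Omega(x+1)>\Omega(x)$ for $x,y>0$. Let $x,y,w$ be the numbers $|\xi_j|$ in a suitable order.

\textit{Equal signs.} Here $\Omega(x)+\Omega(y)+\Omega(w)=0$ with $x+y+w=n\in\Z$ and $x\le y\le w$. For $n=1$ all three terms are negative. For $n\geq3$ the sum is positive, by Jensen's inequality and because $(x,y,w)\neq(1,1,1)$. For $n=2$ we need $w>1$, and we use the table
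\[\begin{array}{c|ccccc|ccccc}
j&1&2&3&4&5&8&9&10&11&12\\ \hline
\rule{0pt}{11pt}7\Omega(j/7)&-\frac25&-\frac58&-\frac{12}{17}&-\frac23&-\frac{10}{19}&\frac4{11}&\frac{18}{23}&\frac54&\frac{44}{25}&\frac{30}{13}
\end{array}\]
The denominators $11,23,13$ rule out $7w=8,9,12$. This leaves $7(x,y,w)=(1,2,11)$, $(1,3,10)$ and $(2,2,10)$, and only the last gives zero.

\textit{Different signs.} Here $\Omega(x)+\Omega(y)=\Omega(w)$ with $w=x+y-n$, $n\in\Z$ and $x\leq y$. Each case is impossible.
\begin{itemize}
\item If $n\leq0$, then $\Omega(w)\geq\Omega(x+y)>\Omega(x)+\Omega(y)$.
\item If $n=1$, then $\Omega(x)+\Omega(y)=\Omega(w)+\Omega(1)$ and $x+y=w+1$. Strict convexity forces $x=1$ or $y=1$.
\item If $n\geq2$ and $x<1$, then $y>1$, and convexity gives $\Omega(x)+\Omega(y)>\Omega(x+y-1)>\Omega(w)$.
\item If $n\geq2$ and $x>1$, then $\Omega(w)>\Omega(y)>0$. So $w>y$ and $x>n$. All three numbers exceed $2$, and none is in $\mathcal{S}$.
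\end{itemize}
\endproof

For $(k,r)$ near $(\frac12,0)$, the operator $A$ is a small, bounded, analytic perturbation of the self-adjoint multiplier $\Omega(D)$ of Lemma \ref{triads}. In each $L^2_\mu$, $\mu\in\Lambda$, the eigenvalues of that multiplier are uniformly separated. They are simple, except for the triple eigenvalue $\Omega(0)=\Omega(\pm1)=0$, which for $r>0$ corresponds to $X^0$.

The remaining elements of $\mathcal{B}$ can therefore be labelled $e_\xi\in X_\xi$, $\xi\in\Lambda^*$, with $e_{-\xi}=\bar e_\xi$. For $0<\xi<1$ this agrees with the earlier notation. Their eigenvalues $\omega_\xi$ are analytic in $(k,r)$ and tend to $\Omega(\xi)$, uniformly in $\xi$, as $(k,r)\to(\frac12,0)$.

\begin{lemm}\label{curve}
There is an analytic function $k(r)$ with $k(0)=\frac12$ such that, for small $r>0$ and $k=k(r)$,
\[2\omega_a+\omega_b=0\qquad\text{and}\qquad\Gamma=\langle e_a^2e_b\rangle\neq0.\]
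\end{lemm}
\proof
At $r=0$ we have
\[2\omega_a+\omega_b=\frac{10k(1-2k)}{(7+2k)(7+10k)},\]
which has a simple zero at $k=\frac12$. The implicit function theorem gives $k(r)$.

In this proof we normalize the eigenfunctions by $\widehat e_\xi(\xi)=1$; they are then analytic in $r$ with values in $H^1$. For $\xi=a,b$, the eigenvalue equation reads
\[\Big(|\eta|+\sigma-2-\frac{\omega_\xi}{m(\eta)}\Big)\widehat e_\xi(\eta)=2\sum_{n\neq0}r^{|n|}\,\widehat e_\xi(\eta+n),\qquad\eta\in\xi+\Z.\]
At $r=0$ the factor on the left is $\Delta_\xi(\eta)=|\eta|-1-\Omega(\xi)(\sgn\eta+2/\eta)$, which vanishes only for $\eta=\xi$. By induction, the coefficient of $r^j$ in $e_\xi$ contains only frequencies $\xi+n$ with $|n|\leq j$. Moreover $\widehat e_\xi(\xi-1)=x_\xi r+O(r^2)$ and $\widehat e_\xi(\xi-2)=y_\xi r^2+O(r^3)$, where
\[x_\xi=\frac2{\Delta_\xi(\xi-1)},\qquad y_\xi=\frac{2(1+x_\xi)}{\Delta_\xi(\xi-2)}.\]
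The values are
\[\begin{array}{c|ccccc}
\xi&\Omega(\xi)&\Delta_\xi(\xi-1)&\Delta_\xi(\xi-2)&x_\xi&y_\xi\\ \hline
\rule{0pt}{11pt}a&-\frac5{56}&-\frac58&\frac{25}{48}&-\frac{16}5&-\frac{1056}{125}\\[3pt]
b&\frac5{28}&-\frac{19}{12}&\frac38&-\frac{24}{19}&-\frac{80}{57}
\end{array}\]
Since $2a+b=2$, we obtain $\Gamma=(2y_a+x_a^2+2x_ax_b+y_b)r^2+O(r^3)$. The coefficient of $r^2$ is
\[-\frac{832}{125}+\frac{1904}{285}=\frac{176}{7125}\neq0.\]
\endproof

\begin{theo}\label{unstable}
Let $r>0$ be small, $k=k(r)$ and $L=\pi/k$, and let $\phi$ be the wave (\ref{waves}) with $c=(1-k\sigma)^{-1}$, which belongs to the family (\ref{asb}). There are $\epsilon_1,C>0$ such that, for every small $\delta>0$, some solution of (\ref{rbo}) with smooth initial datum of period $14L$ satisfies
\[d(0)\leq C\delta\qquad\text{and}\qquad\max_{0\leq t\leq C/\delta}d(t)\geq\epsilon_1.\]
\end{theo}
\proof
Since $c>0$, the change of variables in Section 3 preserves the direction of time. For $\xi\in\mathcal{S}$ we normalize $B[e_\xi]=1$ and put $z_\xi=(v,Be_\xi)$. This is possible for $\xi=b$ too, since $\cL[e_b]$ and $\omega_b$ are positive. We choose the phase of $e_b$ so that $\kappa=-i\bar\Gamma>0$. Take $U(0)=P+v(0)$ with
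\[v(0)=2\delta\operatorname{Re}(\sqrt2\,e_a+e_b).\]
Lemma \ref{modul} applies with $\theta(0)=0$. Put $\rho=\delta+\|v\|$, and consider the times $t\ge0$ before $\|v\|$ reaches a small $\epsilon_2\leq\epsilon_0$, chosen independently of $\delta$. We have $\langle v(0)\rangle=0$ and $\cF(v(0))=O(\delta^2)$, so $|\dot\theta|+\|v^0\|\lesssim\rho^2$.

Let $\Pi v=v-v^0$; the operator $\Pi$ differs from the identity by one with a smooth kernel. Since $z_\xi(P')=0$, (\ref{eqv}) gives
\[\dot z_\xi=i\omega_\xi z_\xi+Q_\xi(v)+O(\rho^3),\qquad Q_\xi(v)=-i\langle(\Pi v)^2\bar e_\xi\rangle,\qquad\xi\in\mathcal{S}.\]
The form $Q_\xi\in\cP_2$ vanishes if one of its arguments is in $X^0$, and $Q_\xi(e_\eta,e_{\eta'})=0$ unless $\eta+\eta'-\xi\in\Z$. Define
\[Q_a^*=2\kappa\bar z_a\bar z_b,\qquad Q_b^*=\kappa\bar z_a^2,\qquad Q^*_\xi=0\quad\text{for }\xi\neq a,b.\]
These are exactly the terms of $Q_\xi$ for which $(-\xi,\eta,\eta')$ is an exceptional triple of Lemma \ref{triads}. In all other terms $|\omega_\eta+\omega_{\eta'}-\omega_\xi|\geq\epsilon/2$, provided $r$ is small.

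Lemma \ref{homol} thus gives $\chi_\xi\in\cP_2$ with $\{\chi_\xi,K_2\}-i\omega_\xi\chi_\xi=Q_\xi-Q_\xi^*$. By Lemma \ref{modul}(b), the functions $Z_\xi=z_\xi-\chi_\xi(v)=z_\xi+O(\rho^2)$ satisfy
\begin{align*}
\dot Z_a&=i\omega_aZ_a+2\kappa\bar Z_a\bar Z_b+O(\rho^3),\\
\dot Z_b&=i\omega_bZ_b+\kappa\bar Z_a^2+O(\rho^3),\\
\dot Z_\xi&=i\omega_\xi Z_\xi+O(\rho^3),\qquad\xi\in\mathcal{S}\setminus\{a,b\}.
\end{align*}
Now introduce the locally Lipschitz functions of time
\[W=\operatorname{Re}(Z_a^2Z_b),\qquad Y=\big||Z_a|^2-2|Z_b|^2\big|+\sum_{\xi\in\mathcal{S}\setminus\{a,b\}}|Z_\xi|^2,\qquad\Psi=W-Y^{3/2}.\]
As $2\omega_a+\omega_b=0$, we have
\[\dot W=\kappa\big(|Z_a|^4+4|Z_a|^2|Z_b|^2\big)+O(\rho^5).\]
The cubic terms cancel in the derivative of $|Z_a|^2-2|Z_b|^2$, so $\dot Y=O(\rho^4)$. Since also $Y\lesssim\rho^2$,
\begin{equation}\label{chetaev}
\dot\Psi\geq\kappa|Z_a|^4-C_3\rho^5\qquad\text{for almost every }t.
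\end{equation}

Initially $W=2\delta^3+O(\delta^4)$ and $Y=O(\delta^3)$, so $\Psi(0)>\delta^3$. As long as $\Psi\geq\delta^3$ we have
\[\max(\delta^2,Y)\leq W^{2/3}\leq|Z_a|^{4/3}|Z_b|^{2/3}.\]
This implies $|Z_b|\leq|Z_a|$, since otherwise $Y>|Z_b|^2>W^{2/3}$. Hence $\max(\delta^2,Y)\leq|Z_a|^2$ and $\Psi\leq|Z_a|^3$. By Lemma \ref{modul}(c),
\[\rho^2\lesssim\delta^2+I_2(v)\lesssim|Z_a|^2+\rho^4,\]
and so $\rho\lesssim|Z_a|$. For small $\epsilon_2$, (\ref{chetaev}) now yields
\[\dot\Psi\geq\frac\kappa2|Z_a|^4\geq\frac\kappa2\Psi^{4/3}.\]
The condition $\Psi\geq\delta^3$ therefore persists, and $\Psi^{-1/3}\leq\delta^{-1}-\kappa t/6$. This cannot hold up to $t=6/(\kappa\delta)$, so $\|v\|$ reaches $\epsilon_2$ before that time. As $d\sim\|v\|$, the theorem follows.
\endproof

\begin{remark}
For BO, where $m(\xi)$ is replaced by $\xi$, the corresponding resonance at $r=0$ is $(a,b)=(\frac13,\frac43)$. The computation of Lemma \ref{curve} then gives $x_a=-3$, $y_a=-\frac{15}2$, $x_b=-1$ and $y_b=0$, so that $2y_a+x_a^2+2x_ax_b+y_b=0$. This cancellation is consistent with the stability results of \cite{GKT,CGP}, and the regularization destroys it.
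\end{remark}

\end{document}
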